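\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Lcot}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sph}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lax}{^{\mathrm{lax}}}
\newcommand{\dgMod}{\mathbf{dgMod}}
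\newcommand{\dgLie}{\mathbf{dgLie}}
\newcommand{\dgRep}{\mathbf{dgRep}}
\newcommand{\dgExt}{\mathbf{dgExt}}
\newcommand{\Test}{\mathbf{Test}}
\newcommand{\Tens}{\mathbf{Tens}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm{L}}}
\newcommand{\dStF}{\mathbf{dSt}^{\mathrm{f}}}
\newcommand{\dStFlax}{\mathbf{dSt}^{\mathrm{f,lax}}}
\newcommand{\formal}{\mathcal{F}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\coho}{\mathrm{C}}
\newcommand{\rcoho}{\overline{\mathrm{C}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fct}{Fct}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{The tangent Lie algebra of a derived stack\\ through its functor of points}
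\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamin Hennion proved in \cite{Hen} that the shifted tangent complex of a derived Artin stack, locally of finite presentation in characteristic zero, is a Lie algebra. It acts on every quasi-coherent complex, and its action on itself is the adjoint one. We deduce these statements from one formula, which describes the points of the stack with values in the cochains of a free Lie algebra. The action follows from a Yoneda argument, and the adjoint representation is found by evaluating the formula on dual numbers. The only property of the stack we use is that it has a perfect cotangent complex.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Mikhail Kapranov showed in \cite{Kap} that the Atiyah class of a smooth variety $X$ makes $\T_X[-1]$ a Lie algebra in the derived category, acting on all of its objects. At a point of $X$, this reflects the correspondence between Lie algebras and formal moduli problems due to Vladimir Hinich, Jonathan Pridham and Jacob Lurie \cite{Hin1,Pri,DAGX}. Benjamin Hennion made the structure homotopy coherent and extended it to derived Artin stacks in \cite{Hen}. Dennis Gaitsgory and Nick Rozenblyum obtain an ind-coherent version from their equivalence between formal groups and Lie algebras \cite{GR}. Related results based on Koszul duality for Lie algebroids are found in \cite{Nui} and \cite{CG}.

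This article gives a short proof of Hennion's main theorem, including its functorial and monoidal refinements.

\begin{thmintro}\label{main}
Let $k$ be a field of characteristic zero. Let $X$ be a derived Artin stack locally of finite presentation over $k$ or, more generally, a prestack with a perfect cotangent complex.
\begin{itemize}
\item Lie algebras over $X$ and formal stacks over $X$ are related by an adjunction
\[
\formal_X \colon \dgLie_X \rightleftarrows \dStF_X : \lie_X .
\]
\item The functor $\lie_X$ takes the formal completion $(X\times X)^{\mathrm f}$ of the diagonal to a Lie algebra $\ell_X$ with underlying module $\T_X[-1]$. A morphism $f\colon X\to Z$ to another such prestack induces, functorially in $f$, a morphism $\ell_X\to f^*\ell_Z$ lifting the shifted tangent map \textup{(Theorem~\ref{tangent})}.
\item Forgetting the action of $\ell_X$ has a symmetric monoidal, colimit-preserving section
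\[
\Rep_X\colon \Qcoh(X)\to\dgRep_X(\ell_X)
\]
\textup{(Theorem~\ref{action})}, which takes $\T_X[-1]$ to the adjoint representation \textup{(Proposition~\ref{adjoint})}.
\end{itemize}
\end{thmintro}

For $x\in X(A)$ and a morphism $B\to A$, let $X(B)_x$ be the fibre of $X(B)\to X(A)$ at $x$. The proof rests on the formula
\begin{equation}\label{star}
\Map_{\dgLie_A}(\f,\,x^*\ell_X)\;\simeq\; X(\coho_A\f)_x ,\tag{$\star$}
\end{equation}
where $\f$ is free on finitely many generators of positive degree and $\coho_A\f$ is its cochain algebra. Compared with \cite{Hen}, the work is reduced in three places.
\begin{itemize}
\item We define cochains as the endomorphisms of the trivial representation. The functor from modules over cochains to representations is then the counit of an adjunction, so it is automatically monoidal and natural. This replaces the Chevalley--Eilenberg models, and the comparisons between them, of \cite[\S1.4, \S2.3]{Hen}.
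\item We read the action directly from \eqref{star}. Neither sheaves on formal stacks nor their embedding into representations are needed.
\item We apply \eqref{star} over $A[\eps]$ to get $\ell_X[\eps]\simeq\ell_X\ltimes\Rep_X(\T_X[-1])$. This replaces the cochain computation and the auxiliary adjunctions of \cite[\S2.5]{Hen}.
\end{itemize}
Unlike the approaches of \cite{GR,Nui}, the proof involves no equivalence between formal geometry and Lie algebras.

Several ingredients are borrowed. The definition of formal stacks, the statement of Proposition~\ref{recognition} and its use to define $\lie_A$ are Hennion's. Building representations on free Lie algebras first and then passing to a limit is the method of \cite[\S2.4]{DAGX} and \cite{Hen}. Lemma~\ref{replimit} is proved as in \cite[\S2]{Nui}, and Lemma~\ref{free} is classical over a field \cite[2.2.7]{DAGX}. Our use of dual numbers imitates the description of the tangent bundle of a group scheme as a semi-direct product \cite[II, \S4]{DG}. No result of \cite{Hen} is assumed. The comparison with the classical Atiyah class in \cite[\S2.4]{Hen} lies outside Theorem~\ref{main}, and we do not return to it.

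The first part treats an affine base. The second part passes to families over $X$ and proves the three items in order.

\paragraph{Conventions and background.}
Categories are $\infty$-categories, all operations are derived, and gradings are cohomological. We write $\Ss$ for spaces, taken in a larger universe when necessary, and $\PrL$ for presentable categories and left adjoints. A \emph{ring} is a commutative dg-algebra (cdga) over $k$ in non-positive degrees. We bound the size of rings by a sufficiently large cardinal, so that they form a small category. A \emph{prestack} is a functor from rings to spaces.

A prestack $X$ \emph{has a perfect cotangent complex} if there are a perfect $\Lcot_X\in\Qcoh(X)$ and equivalences
\begin{equation}\label{cot}
X(A\oplus M)_x\simeq\Map_A(x^*\Lcot_X,M),
\end{equation}
natural in $A$, in $x\in X(A)$ and in the connective $A$-module $M$. Here $A\oplus M$ is the trivial square-zero extension. The dual of $\Lcot_X$ is $\T_X$. Derived Artin stacks locally of finite presentation have this property \cite[\S1.4, \S2.2.3]{HAG2}.

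Let $\Tens$ be the category of commutative $\dgMod_k$-algebras in $\PrL$. Its morphisms, the \emph{tensor functors}, are $k$-linear, symmetric monoidal and colimit-preserving. Its limits are computed on underlying categories. For a functor $\mathcal K$ with values in categories, $\int\mathcal K$ is the associated coCartesian fibration.

For a ring $A$, the categories $\dgMod_A$, $\dgLie_A$ and $\dgRep_A(\g)$ of modules, Lie algebras and representations are obtained by inverting quasi-isomorphisms between dg-models, which we take cofibrant as $A$-modules. On such models, free Lie algebras, enveloping algebras $\U\g$, tensor products and restrictions of representations, adjoint representations and semi-direct products are given by the usual formulas. They preserve quasi-isomorphisms and commute with extension of scalars. Hence they pass to the localisations, naturally in $A$ (see \cite[\S2]{Hin2} for localisation in families). In particular, there is a functor
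\[
\textstyle\dgRep\colon\int\dgLie\op\to\Tens ,
\]
which is already needed to state Theorem~\ref{main}. A morphism $(A,\g)\to(A',\g')$ in its source consists of maps $A\to A'$ and $\g'\to A'\otimes_A\g$. It acts by extension of scalars followed by restriction.

We use the following general facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{Fsifted} The category $\dgLie_A$ is presentable. The forgetful functor to $\dgMod_A$ is conservative, preserves sifted colimits and has a left adjoint $\Free$. This holds for algebras over any operad in characteristic zero; see also \cite[\S2.1]{Nui}.
\item\label{Fmod} The functor from associative $A$-algebras to $\PrL$ taking an algebra to its category of left modules preserves weakly contractible colimits. The functor $B\mapsto\dgMod_B$ from unbounded cdga's to $\Tens$ is fully faithful, and its right adjoint takes a category to the endomorphisms of its unit \cite[4.8.5.11, 4.8.5.13, 4.8.5.21]{HA}.
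\item\label{Fsec} For a functor $\mathcal K$ from $\Bb$ to categories, $\Fct(\int\mathcal K,\Ss)$ is, naturally in $\mathcal K$, the category of sections of the Cartesian fibration over $\Bb$ classified by $b\mapsto\Fct(\mathcal K_b,\Ss)$ \cite[\S7]{GHN}.
\item\label{Frel} A functor between Cartesian fibrations which preserves Cartesian arrows and has a left adjoint on each fibre has a left adjoint relative to the base \cite[7.3.2.6]{HA}.
\end{enumerate}

\section{Lie algebras and their cochains over a cdga}

In this part, $A$ is an arbitrary ring.

\subsection{Test algebras}

\begin{df}
A \emph{test module} is a finite sum of modules $A[-n]$ with $n\geq1$. A \emph{test algebra} is a Lie algebra which is free on a test module. Test algebras span a full subcategory $\Test_A\subset\dgLie_A$.

A presheaf $P$ on test modules is \emph{exact} if it takes finite sums to products and if each pushout $V\simeq 0\amalg_{V[-1]}0$ induces an equivalence $P(V)\to\Omega P(V[-1])$. A presheaf $P$ on $\Test_A$ is \emph{exact} if $P\circ\Free$ is.
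\end{df}

\begin{prop}\label{recognition}
The restricted Yoneda functor $h\colon\g\mapsto\Map(-,\g)$ is an equivalence from $\dgLie_A$ to the category of exact presheaves on $\Test_A$. Every $\g$ is the colimit of the test algebras mapping to it, and this colimit is sifted. The same holds for $\dgMod_A$ and test modules.
\end{prop}

\begin{proof}
We treat Lie algebras. For modules, replace $\Free$ by the identity. The presheaves $h\g$ are exact because $\Free$ preserves colimits.

Put $\sph_n=\Free(A[-n])$. A presheaf $Q$ with $Q(0)$ contractible takes values in pointed spaces and comes with maps $Q(\sph_n)\to\Omega Q(\sph_{n+1})$. Consider the associated spectrum
\[
\tau Q=\colim_n\Sigma^{-n}\Sigma^\infty Q(\sph_n).
\]
It has three properties.
\begin{enumerate}[label=(\alph*)]
\item The functor $\tau$ preserves sifted colimits, since sifted colimits of pointed spaces are computed in spaces.
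\item If $Q$ is exact, then $Q(\sph_n)\simeq\Omega^\infty\Sigma^n\tau Q$. Test algebras are finite coproducts of the $\sph_n$, so $\tau$ detects equivalences between exact presheaves.
\item The spectrum $\tau h\g$ is the underlying spectrum of $\g$. By \ref{Fsifted}, the functor $\tau h$ is conservative and preserves sifted colimits.
\end{enumerate}
The left adjoint of $h$ is $P\mapsto|P|=\colim_{\Test_A/P}\f$. Let $P$ be exact. Then $\Test_A/P$ has finite coproducts, so it is sifted. Since $P=\colim_{\Test_A/P} h\f$, properties (a) and (c) show that $\tau$ inverts the unit $P\to h|P|$. By (b), this unit is an equivalence. The triangle identity now shows that $h$ inverts the counit $|h\g|\to\g$, which is therefore an equivalence by (c).
\end{proof}

\subsection{Representations and cochains}

\begin{lem}\label{replimit}
The functor $\dgRep_A\colon\dgLie_A\op\to\Tens$ takes weakly contractible colimits of Lie algebras to limits. This applies to sifted colimits and to pushouts.
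\end{lem}

\begin{proof}
We may forget the monoidal structures, so that $\dgRep_A(\g)$ is the category of left $\U\g$-modules. The functor $\U$ is a left adjoint. By \ref{Fmod}, a weakly contractible colimit of Lie algebras thus gives a colimit in $\PrL$ along the induction functors. Such a colimit is the limit along their right adjoints \cite[\S5.5.3]{HTT}, which are the restriction functors.
\end{proof}

\begin{df}\label{cochains}
The \emph{cochain algebra} of $\g$ is the cdga $\coho_A\g=\End_{\dgRep_A(\g)}(A)$ of endomorphisms of the trivial representation. We write
\[
\Phi\colon\dgMod_{\coho_A\g}\to\dgRep_A(\g)
\]
for the counit of the adjunction in \ref{Fmod}.
\end{df}

The Chevalley--Eilenberg algebra is a model for $\coho_A\g$. By construction, $\coho$ is a functor on $\int\dgLie\op$, and $\Phi$ is a tensor functor natural in $(A,\g)$. The maps $0\to\g\to0$ make $\coho_A\g$ an augmented $A$-algebra. Naturality along $0\to\g$ says that $\Phi$ followed by the forgetful functor is $A\otimes_{\coho_A\g}-$.

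For a representation $N$, we write $\rcoho(\g,N)$ for the fibre of the map $\Hom_\g(A,N)\to N$ which forgets equivariance. Thus $\rcoho(\g,A)$ is the augmentation ideal of $\coho_A\g$.

\begin{lem}\label{free}
Let $V\in\dgMod_A$ and $\f=\Free V$. There are equivalences, natural in $A$, $V$ and $N$:
\begin{enumerate}
\item $\rcoho(\f,N)\simeq\Hom_A(V,N[-1])$;
\item $\coho_A\f\simeq A\oplus V^\vee[-1]$, as augmented $A$-algebras.
\end{enumerate}
In particular, the cochain algebra of a test algebra is a ring, and its formation commutes with extension of scalars.
\end{lem}

\begin{proof}
Since $\U\f$ is the tensor algebra of $V$, we have an exact sequence of representations
\[
0\to\U\f\otimes_AV\to\U\f\to A\to0 .
\]
It is functorial in $V$ and commutes with extension of scalars. Applying $\Hom_\f(-,N)$ gives (i).

Let $B=\coho_A(\Free(V[-1]))$. Its augmentation ideal $J$ is $V^\vee$ by (i). As $\f$ is the suspension of $\Free(V[-1])$, Lemma~\ref{replimit} and the fact that $\End$ is a right adjoint give $\coho_A\f\simeq A\times_BA$. For any augmented $A$-algebra $B$ with augmentation ideal $J$, this homotopy fibre product is modelled by
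\[
\{\omega\in B[t,dt] : \omega(0),\omega(1)\in A\},
\]
where $k[t,dt]$ is the algebra of polynomial forms on the line. By the Poincar\'e lemma, the inclusion of the subalgebra $A\oplus J\,dt$ is a quasi-isomorphism. This subalgebra is functorial in $A\to B\to A$. It is the trivial square-zero extension by $J[-1]$ because $dt^2=0$. This proves (ii).
\end{proof}

\subsection{Formal stacks}\label{secformal}

\begin{df}
Let $\dgExt_A$ be the full subcategory of augmented commutative $A$-algebras on the $A\oplus M$, where $M$ is a finite sum of modules $A[n]$ with $n\geq0$. A \emph{formal stack} over $A$ is a functor $Y\colon\dgExt_A\to\Ss$ which preserves finite products and loops, in the sense that the presheaf $V\mapsto Y(A\oplus V^\vee[-1])$ on test modules is exact. Formal stacks form a category $\dStF_A$.
\end{df}

Exactness means being local for a set of maps, and it is stable under limits and filtered colimits. Hence $\dStF_A$ is presentable, and the two precomposition functors below have left adjoints by the adjoint functor theorem.

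First, for $A\to A'$, precomposition with $A'\otimes_A-$ maps $\dStF_{A'}$ to $\dStF_A$. The left adjoints make $A\mapsto\dStF_A$ a functor to $\PrL$.

Second, by Lemma~\ref{free}, cochains define a functor $\coho_A\colon\Test_A\op\to\dgExt_A$, natural in $A$, and $Y\circ\coho_A$ is exact for every formal stack $Y$. Proposition~\ref{recognition} therefore gives an adjunction
\[
\formal_A\colon\dgLie_A\rightleftarrows\dStF_A:\lie_A,\qquad h(\lie_AY)=Y\circ\coho_A .
\]

\begin{rmq}
Hennion also shows that $\lie_A$ is an equivalence when $A$ is noetherian with bounded cohomology. Theorem~\ref{main} does not depend on this, but it follows quickly from the case of a field, using only boundedness.

The functor $\coho_A\colon\Test_A\op\to\dgExt_A$ is essentially surjective, so it suffices to see that it is fully faithful. This means that the tautological map $\eta_A\colon\f\to\lie_A(\Map(\coho_A\f,-))$ is an equivalence for every test algebra $\f$. Write $\f=A\otimes_k\f_0$ with $\f_0\in\Test_k$, and put $B_0=\coho_k\f_0$ and $W=k\otimes_{B_0}\Lcot_{B_0}[1]$. By Lemma~\ref{free}, the target of $\eta_A$ has underlying module $\Hom_k(W,A)$. By naturality in $A$, the map $\eta_A$ is the composite
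\[
A\otimes_k\f_0\xrightarrow{A\otimes\eta_k}A\otimes_kW^\vee\to\Hom_k(W,A).
\]
Now $\eta_k$ is the Koszul biduality map. It is an equivalence for any Lie algebra over $k$ which lies in positive degrees and is finite-dimensional in each degree \cite[2.3.5]{DAGX}, such as $\f_0$. So $W$ has finite-dimensional cohomology groups, and the second arrow is an equivalence when $A$ is bounded.
\end{rmq}

\section{The tangent Lie algebra and its action}

\subsection{Lie algebras and formal stacks in families}\label{secfamilies}

Let $X$ be a prestack, and let $\Bb_X$ be the category of pairs $(A,x)$ with $x\in X(A)$. We write $\int_X$ for the pullback to $\Bb_X$ of a fibration over rings.

Let $A\mapsto\Cc_A$ be a functor to $\PrL$. The coCartesian fibration $\int_X\Cc\to\Bb_X$ is also Cartesian, with the right adjoints as transition functors. We write $\Cc_X\lax$ for its category of sections. An object of $\Cc_X\lax$ is a family $c_x\in\Cc_A$ with coherent base change maps. The sections whose base change maps are equivalences span the presentable category
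\[
\Cc_X=\lim_{(A,x)}\Cc_A\subset\Cc_X\lax .
\]
Colimits in both categories are computed pointwise, so this inclusion has a right adjoint.

This defines $\Qcoh(X)=\dgMod_X$, $\dgLie_X$ and $\dStF_X$, as in \cite{Hen}. For $\g\in\dgLie_X$ we put $\dgRep_X(\g)=\lim_{(A,x)}\dgRep_A(\g_x)$.

Call a functor $\int_X\Test\op\to\Ss$ \emph{exact} if it is exact on each fibre. Call a functor $\int_X\dgLie\op\to\Ss$ \emph{continuous} if on each fibre it takes sifted colimits of Lie algebras to limits.

\begin{prop}\label{families}
\leavevmode
\begin{enumerate}
\item The formula $h\g(A,x,\f)=\Map(\f,\g_x)$ defines an equivalence from $\dgLie_X\lax$ to the category of exact functors on $\int_X\Test\op$. The same holds for modules.
\item Let $\g\in\dgLie_X$, let $G$ be continuous, and let $G_0$ be its restriction to $\int_X\Test\op$. Then
\[
\lim_{(A,x)}G(A,x,\g_x)\simeq\Map(h\g,G_0).
\]
A family $(\gamma_x)$ corresponds to the transformation taking $\phi\colon\f\to\g_x$ to $\phi^*\gamma_x$.
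\end{enumerate}
\end{prop}

\begin{proof}
By \ref{Fsec}, exact functors are the sections of the Cartesian fibration whose fibres are the categories of exact presheaves on $\Test_A$, and whose transition functors are precomposition with extension of scalars. Under the Yoneda embedding, these transition functors correspond to restriction of scalars. By Proposition~\ref{recognition}, this fibration is therefore $\int_X\dgLie$. This proves (i).

By Proposition~\ref{recognition} again, a presheaf on $\dgLie_A$ which takes sifted colimits to limits is the right Kan extension of its restriction to $\Test_A$. So restriction is fully faithful on such presheaves. They are stable under the transition functors, since extension of scalars preserves colimits. Passing to sections with \ref{Fsec}, we find that $G\mapsto G_0$ is fully faithful on continuous functors.

The functor $H(A,x,\hh)=\Map(\hh,\g_x)$ is continuous and $H_0=h\g$. Hence $\Map(h\g,G_0)\simeq\Map(H,G)$. The latter is the limit of $G$ over the category of elements $(A,x,\hh\to\g_x)$ of $H$. Since the base change maps of $\g$ are equivalences, the projection of this category to $\Bb_X$ has the left adjoint $(A,x)\mapsto(A,x,\id_{\g_x})$. Restricting a diagram along a left adjoint does not change its limit, and (ii) follows.
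\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{main}]
Since $\coho_A\colon\Test_A\op\to\dgExt_A$ is natural in $A$, the functors $\lie_A$ form a morphism of Cartesian fibrations $\int_X\dStF\to\int_X\dgLie$. By \ref{Frel}, it induces an adjunction on sections
\[
\formal_X\lax\colon\dgLie_X\lax\rightleftarrows\dStFlax_X:\lie_X\lax ,
\]
given pointwise by $\formal_A$ and $\lie_A$. The $\formal_A$ commute with base change, because their right adjoints commute with the right adjoints of base change. So $\formal_X\lax$ restricts to a colimit-preserving functor $\formal_X\colon\dgLie_X\to\dStF_X$ between presentable categories. We let $\lie_X$ be its right adjoint.
\end{proof}

\subsection{Functor of points of the tangent Lie algebra}

From now on, $X$ has a perfect cotangent complex.

\begin{df}\label{completion}
For $x\in X(A)$ and $B\in\dgExt_A$, put $\widehat X(A,x,B)=X(B)_x$. This is the space of maps $\Spec B\to X\times X$ over the first factor which restrict to $(x,x)$ on $\Spec A$. By \eqref{cot} and \ref{Fsec}, the functor $\widehat X$ is an object of $\dStFlax_X$. The \emph{formal completion of the diagonal} $(X\times X)^{\mathrm f}$ is its image under the right adjoint of the inclusion $\dStF_X\subset\dStFlax_X$.
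\end{df}

\begin{rmq}
In \cite{Hen}, the family $\widehat X$ is itself regarded as an object of $\dStF_X$. The right adjoint above leaves objects of $\dStF_X$ unchanged, so Definition~\ref{completion} covers that reading and spares us a base change verification. The proof below shows that $\widehat X$ and $(X\times X)^{\mathrm f}$ give the same Lie algebra in any case.
\end{rmq}

\begin{thm}\label{tangent}
The Lie algebra $\ell_X=\lie_X((X\times X)^{\mathrm f})$ satisfies \eqref{star}, naturally in $(A,x,\f)\in\int_X\Test\op$. Its underlying module is $\T_X[-1]$.

Moreover, there is a functor from prestacks with a perfect cotangent complex under $X$ to Lie algebras under $\ell_X$. It takes $f\colon X\to Z$ to a morphism $\ell_X\to f^*\ell_Z$ lifting the shifted tangent map of $f$.
\end{thm}

\begin{proof}
Put $\ell=\lie_X\lax(\widehat X)$. By definition, $h\ell(A,x,\f)=X(\coho_A\f)_x$. For a test module $V$, Lemma~\ref{free} and \eqref{cot} give equivalences
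\[
\Map_A(V,\ell_x)\simeq X(A\oplus V^\vee[-1])_x\simeq\Map_A(x^*\Lcot_X,V^\vee[-1])\simeq\Map_A(V,x^*\T_X[-1]),
\]
natural in $(A,x,V)$. By Proposition~\ref{families}(i) for modules, the object of $\dgMod_X\lax$ underlying $\ell$ is $\T_X[-1]$. The forgetful functor is conservative and commutes with extension of scalars, so the base change maps of $\ell$ are equivalences. Thus $\ell\in\dgLie_X$. For every $\g\in\dgLie_X$ we have
\[
\Map(\g,\ell_X)\simeq\Map(\formal_X\g,(X\times X)^{\mathrm f})\simeq\Map(\formal_X\lax\g,\widehat X)\simeq\Map(\g,\ell).
\]
Hence $\ell_X\simeq\ell$, which proves the first two assertions.

For $f\colon X\to Z$, formula \eqref{star} for $Z$ reads $h(f^*\ell_Z)(A,x,\f)\simeq Z(\coho_A\f)_{f(x)}$. The right-hand side is functorial in $f$. By Proposition~\ref{families}(i), so is $f^*\ell_Z$, and the initial object $\id_X$ goes to $\ell_X$. On underlying modules, the resulting morphism $\ell_X\to f^*\ell_Z$ is induced by the maps $X(A\oplus M)_x\to Z(A\oplus M)_{f(x)}$. These are the maps which define the tangent map of $f$.
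\end{proof}

Let $\mathcal N$ be the category of elements of $h\ell_X$. Its objects are the triples $(A,x,\phi)$, where $\phi\colon\f\to x^*\ell_X$ is a morphism from a test algebra. We write $y_\phi\in X(\coho_A\f)_x$ for the point corresponding to $\phi$ under \eqref{star}.

\subsection{Action on quasi-coherent sheaves}

\begin{thm}\label{action}
There is a tensor functor $\Rep_X\colon\Qcoh(X)\to\dgRep_X(\ell_X)$ which is a section of the forgetful functor. It comes with equivalences of representations of $\f$
\begin{equation}\label{restrict}
\phi^*(\Rep_XE)_x\simeq\Phi(y_\phi^*E),
\end{equation}
natural in $E$ and in $(A,x,\phi)\in\mathcal N$.
\end{thm}

\begin{proof}
Let $G(A,x,\g)$ be the space of ways of making $\g$ act on the tensor functor $x^*$. More precisely, it is the fibre at $x^*$ of
\[
\Map_{\Tens}(\Qcoh(X),\dgRep_A(\g))\to\Map_{\Tens}(\Qcoh(X),\dgMod_A).
\]
This is a functor on $\int_X\dgLie\op$, and it is continuous by Lemma~\ref{replimit}. The composite
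\[
X(\coho_A\f)\to\Map_\Tens(\Qcoh(X),\dgMod_{\coho_A\f})\to\Map_\Tens(\Qcoh(X),\dgRep_A(\f)),
\]
which takes $y$ to $\Phi\circ y^*$, is natural in $(A,\f)$. For $\f=0$ it is $x\mapsto x^*$. Taking fibres and using \eqref{star}, we get a transformation $h\ell_X\to G_0$.

By Proposition~\ref{families}(ii), this transformation comes from a point of $\lim_{(A,x)}G(A,x,x^*\ell_X)$. That limit is the fibre at the identity of
\[
\Map_\Tens(\Qcoh(X),\dgRep_X(\ell_X))\to\Map_\Tens(\Qcoh(X),\Qcoh(X)).
\]
Our point is thus a section $\Rep_X$ in $\Tens$. The last sentence of Proposition~\ref{families}(ii) gives \eqref{restrict}.
\end{proof}

\subsection{Dual numbers and the adjoint representation}

It remains to prove the following.

\begin{prop}\label{adjoint}
In $\dgRep_X(\ell_X)$, there is an equivalence between $\Rep_X(\T_X[-1])$ and the adjoint representation $\ad$.
\end{prop}

Write $\ell=\ell_X$. For $M\in\dgRep_X(\ell)$, let $\ell\ltimes M$ be the semi-direct product in which $M$ is an abelian ideal. Let $D_M(A,x,\phi)$ be the space of lifts of $\phi\colon\f\to\ell_x$ to $\ell_x\ltimes M_x$, pointed by the zero lift. This is a functor from $\mathcal N$ to pointed spaces. It is the same datum as the diagram $h\ell\to h(\ell\ltimes M)\to h\ell$.

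\begin{lem}\label{lifts}
Let $M$ and $M'$ be representations of $\ell$.
\begin{enumerate}
\item If $D_M\simeq D_{M'}$, then $M\simeq M'$.
\item There is a pointed equivalence $D_M(A,x,\phi)\simeq\Omega^\infty\rcoho(\f,\phi^*M_x[1])$, natural on $\mathcal N$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D_M\simeq D_{M'}$, then Proposition~\ref{families}(i) gives an equivalence $\ell\ltimes M\simeq\ell\ltimes M'$ of Lie algebras under $\ell$. Any morphism of Lie algebras $\ell\to\hh$ is, functorially, a morphism of representations of $\ell$ for the adjoint actions. Its cofibre for $\hh=\ell\ltimes M$ is $M$. This proves (i).

For (ii), let $\ell\ltimes M$ act on $M\oplus\Oo_X$ by
\[
(g,m)\cdot(m',a)=(gm'+ma,\,0).
\]
This representation is an extension of $\Oo_X$ by $M$, and it is split over $\ell$. Its class is therefore an equivariant map $\Oo_X\to M[1]$ with a null-homotopy over $\ell$, and in particular with a null-homotopy of the underlying map of modules. Restricting these data along lifts of $\phi$ defines a pointed map
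\[
D_M(A,x,\phi)\to\Omega^\infty\rcoho(\f,\phi^*M_x[1]),
\]
natural on $\mathcal N$.

To see that it is an equivalence, write $\f=\Free V$. Lemma~\ref{free}(i) identifies the target with $\Map_A(V,M_x)$. Up to a sign, this identification takes an extension, split as a module, to the action of $V$ on the chosen lift of $1$. Here that lift is $(0,1)$, and $(g,m)\cdot(0,1)=(m,0)$. So our map takes a lift of $\phi$ to the component $V\to M_x$ of its restriction to $V$. This is an equivalence because $\f$ is free on $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{adjoint}]
Put $M=\Rep_X(\T_X[-1])$. Write $(-)[\eps]$ for the tensor product with $k[\eps]/(\eps^2)$, where $\eps$ has degree $0$. Given $(A,x,\phi)\in\mathcal N$, put $B=\coho_A\f$ and $y=y_\phi$, and consider the pointed space
\[
K(A,x,\phi)=\fib\bigl(X(B[\eps])_y\to X(A[\eps])_x\bigr).
\]
By Lemma~\ref{lifts}(i), it suffices to identify both $D_\ad$ and $D_M$ with $K$. Each equivalence below is natural on $\mathcal N$.

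We first compute $K$ using \eqref{star}. We have $\ell\ltimes\ad=\ell[\eps]$. Let $x'\in X(A[\eps])$ be the image of $x$. Then $\ell_x[\eps]\simeq\ell_{x'}$, and $\coho_{A[\eps]}(\f[\eps])\simeq B[\eps]$ by Lemma~\ref{free}. Formula \eqref{star} over $A[\eps]$ gives
\[
\Map_{\dgLie_A}(\f,\ell_x[\eps])\simeq\Map_{\dgLie_{A[\eps]}}(\f[\eps],\ell_{x'})\simeq X(B[\eps])\times_{X(A[\eps])}\{x'\}.
\]
By naturality of \eqref{star} along $A\to A[\eps]\to A$, this is an equivalence under and over $\Map(\f,\ell_x)\simeq X(B)_x$. Taking fibres at $\phi$ and at $y$ gives $D_\ad\simeq K$.

We now compute $K$ using the tangent complex. By \eqref{cot}, it is the fibre of the map
\[
\Map_B(B,y^*\T_X)\to\Map_A(A,x^*\T_X)
\]
induced by $A\otimes_B-$. For a $B$-module $N$, the functor $\Phi$ gives a map $\Hom_B(B,N)\to\Hom_\f(A,\Phi N)$. This map is an equivalence for $N=B$ by Definition~\ref{cochains}. It is therefore an equivalence for every perfect $N$, and in particular for $y^*\T_X$. Since $A\otimes_B-$ is $\Phi$ followed by the forgetful functor, we obtain
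\[
K(A,x,\phi)\simeq\Omega^\infty\rcoho(\f,\Phi(y^*\T_X))\simeq\Omega^\infty\rcoho(\f,\phi^*M_x[1])\simeq D_M(A,x,\phi),
\]
where the last two steps are \eqref{restrict} and Lemma~\ref{lifts}(ii). This proves the proposition and completes the proof of Theorem~\ref{main}.
\end{proof}

\phantomsection
\end{document}
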